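\documentclass[abstract=false]{scrartcl}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{sub}[theorem]{}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Man}{\mathbf{Man}}
\newcommand{\cst}[1]{\underline{#1}}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\psh}{psh}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator*{\colim}{colim}

\title{The coefficients of the smooth Oka principle}
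\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
\noindent\textbf{\textsf{Abstract.}}
We prove that the smooth Oka principle holds over all manifolds, with coefficients in a given \(\infty\)-category, if and only if this \(\infty\)-category is exact and satisfies countable choice and Whitehead's principle.
\end{abstract}
\tableofcontents

\section*{Introduction}

Two sections of a sheaf \(F\) over a smooth manifold \(V\) are concordant if they are the ends of a section over \(V\times\R\). Sections, concordances and higher concordances are collected in the geometric realization
\[
\B F(V)=|F(V\times\A^\bullet)|\, ,
\]
where \(\A^n\) is the affine span of the standard \(n\)-simplex. Berwick-Evans, Boavida de Brito and Pavlov \cite{BBP} proved that, if \(F\) is a sheaf of spaces, then \(\B F\) is a sheaf as well. Concordance classes of sections are therefore homotopy classes of maps to one classifying space, as Madsen and Weiss \cite[Appendix A]{MW} had shown for sheaves of sets. Sati and Schreiber \cite{SS} call this the smooth Oka principle, and Clough \cite{Clough} has given another proof of it. The statement makes sense for sheaves with coefficients in any \(\infty\)-category \(\C\) with limits and geometric realizations, and such sheaves are common: differential cohomology, for example, is the study of sheaves of spectra. The general formalism is developed by Amabel, Debray and Haine \cite[\S\S4--5]{ADH}. For stable coefficients, Bunke, Nikolaus and V\"olkl \cite[\S7]{BNV} obtained the classification of concordance classes on compact manifolds. On all manifolds, the most general result we know of is due to Pavlov \cite[Theorem 13.8]{PavlovOka}, who allows coefficients in the algebras over a simplicial algebraic theory. These results give sufficient conditions only. They leave open the problem of deciding for which coefficients the principle is true, already in the case of \(\infty\)-topoi.

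We solve this problem here. As is usual for \(h\)-principles, we formulate the Oka principle over an arbitrary base manifold, so that it applies to sections of bundles as well as to maps (Definition \ref{def:oka}). We prove that it holds with coefficients in \(\C\) if and only if three conditions are met, none of which involves manifolds: \(\C\) is exact in the sense of Barr, countable products of effective epimorphisms are effective epimorphisms, and \(\infty\)-connective maps are invertible (Theorem \ref{thm:main}). There is no assumption of presentability, and no projective object is needed. The original form of the principle, in which the base is a point, is weaker in general (Remark \ref{rem:weaker}), but it is characterized by the same conditions for \(\infty\)-topoi and for stable \(\infty\)-categories (Theorem \ref{thm:absolute}). Thus, in either form, the principle holds in an \(\infty\)-topos precisely when the latter is hypercomplete and satisfies countable choice; it holds for light condensed anima, and fails for sheaves on the real line. It fails in every non-zero stable \(\infty\)-category (Corollary \ref{cor:stable}), so that compactness cannot be removed from the theorem of Bunke, Nikolaus and V\"olkl. For sheaves of \(\infty\)-categories, it fails on the circle (Example \ref{ex:cat}).

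The conditions are sufficient because the paths in the classifying space of a sheaf are computed by the sheaf of concordances (Theorem \ref{thm:paths}). We prove this by the method of Quillen's Theorem B \cite{Quillen}, with an interval whose paths are constant near their ends; similar devices are used in \cite{MW,BBP,Clough}. It allows us to build the Postnikov tower of the classifying object inside \(\C\), one quotient of a groupoid at a time. Countable choice then controls the limit of this tower, as in the work of Mondal and Reinecke \cite{MR} and of Anel and Barton \cite{AB}. For the converse, we test the principle on sheaves that are constructed with limits alone. Whitehead's principle is the least expected of the three conditions. We obtain it from an Eilenberg swindle, applied to a non-abelian version of the cosheaf of subdivided singular chains of \cite{Bredon}. Besides basic facts on sheaves on manifolds, we rely on the theory of truncation and connectivity of \cite[\S5.5.6 and \S6.5]{HTT}, and on the first properties of exact \(\infty\)-categories as presented by Stefanich \cite{Stefanich}. They are recalled in the first section. The Oka principle for spaces is not assumed.

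\section{Reminder on sheaves and exactness}

\begin{sub}\label{sub:manifolds}
Let \(\Man\) be the site of smooth manifolds (Hausdorff, second countable, finite dimensional and without boundary), with the topology of open covers, and let \(\HH\) be the \(\infty\)-topos of sheaves of spaces on it. The affine spaces \(\A^n=\{x\in\R^{n+1}\mid\sum x_i=1\}\) form a cosimplicial manifold. The \emph{shape} of a presheaf of spaces \(F\) is \(\sh(F)=|F(\A^\bullet)|\). We will use the following facts; see \cite[Proposition 1.3]{BBP} and \cite[\S\S3--5]{ADH}.
\begin{itemize}
\item The shape of a manifold is its homotopy type.
\item The restriction of \(\sh\) to \(\HH\) preserves colimits and finite products.
\item The constant sheaf with value \(X\) is \(\cst X\colon V\mapsto X^{\sh(V)}\).
\item Any sheaf is the colimit of the Euclidean spaces \(\R^n\) over it.
\end{itemize}
A \emph{homotopy} between maps of presheaves is a map \(F\times\R\to G\), whose ends are its values at \(0\) and \(1\). Since \(\sh\) preserves finite products of presheaves, homotopic maps induce homotopic maps of shapes.
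\end{sub}

\begin{sub}
In the whole article, \(\C\) is a locally small \(\infty\)-category with small limits and geometric realizations. Given a manifold \(M\), a \emph{sheaf over \(M\)} with coefficients in \(\C\) is a functor \(F\colon(\Man_{/M})^{op}\to\C\) that satisfies descent for open covers. We put
\[
\B F(V)=|F(V\times\A^\bullet)|\, ,
\]
where \(V\times\A^n\) maps to \(M\) through \(V\). If \(M\) is a point, we simply speak of a \emph{sheaf}, and we write \(\sh(F)=\B F(*)\).
\end{sub}

\begin{definition}\label{def:oka}
We say that \(\C\) satisfies the \emph{Oka principle} if, for any manifold \(M\) and any sheaf \(F\) over \(M\) with coefficients in \(\C\), the presheaf \(\B F\) is a sheaf over \(M\). We say that it satisfies the \emph{absolute Oka principle} if this is true when \(M\) is a point.
\end{definition}

\begin{sub}\label{sub:yoneda}
We identify \(\C\) with its image under the Yoneda embedding, presheaves on \(\C\) taking their values in the spaces of a larger universe. A \emph{reflection} of a presheaf \(P\) on \(\C\) is a map \(P\to LP\) which is initial among maps to objects of \(\C\). For a sheaf \(F\) with coefficients in \(\C\), we denote by \(\psh(F)\) the realization of \(F(\A^\bullet)\) in presheaves on \(\C\). Thus
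\[
\psh(F)(T)=\sh\bigl(\Map(T,F(-))\bigr)\qquad\text{and}\qquad\sh(F)=L\psh(F)\, .
\]
The Yoneda lemma also provides a sheaf \(\cst X\colon V\mapsto X^{\sh(V)}\) for each object \(X\) of \(\C\), and a natural map \(\cst{F(*)}\to F\) for each sheaf \(F\). The map \(F\to F(\R\times-)\) is inverted by \(\psh\), since it is a homotopy equivalence in the case of spaces. It is therefore inverted by \(\sh\).
\end{sub}

\begin{lemma}\label{lem:criterion}
A presheaf on the open subsets of a manifold is a sheaf if and only if it sends the square associated to any two open subsets to a pullback, and countable disjoint unions to products.
\end{lemma}

\begin{proof}
The sieves along which a presheaf satisfies descent after any restriction form a topology. Any open cover of an \(n\)-manifold is refined by a union of \(n+1\) countable families, each consisting of pairwise disjoint open subsets. Hence the two kinds of covers generate the usual topology. See also \cite{PavlovCovers}.
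\end{proof}

\begin{sub}\label{sub:exact}
A map is an \emph{effective epimorphism} if it exhibits its target as the realization of its \v Cech nerve. Following \cite[\S2]{Stefanich}, we say that \(\C\) is \emph{exact} if realizations of \v Cech nerves are stable under base change, and if any groupoid object \(K\) is the \v Cech nerve of \(K_0\to|K|\). In an exact \(\infty\)-category, all maps are \((-1)\)-connective, and a map is \emph{\(n\)-connective}, for \(n\geq0\), if it is an effective epimorphism with \((n-1)\)-connective diagonal. It is \emph{\(\infty\)-connective} if this holds for all \(n\).

If \(\C\) is exact, so are its slices, and the sieves containing an effective epimorphism form a topology on \(\C\). We write \(\Sh(\C)\) for the associated \(\infty\)-topos. It contains \(\C\) as a full subcategory closed under small limits, and a map of \(\C\) is \(n\)-connective in \(\C\) if and only if it is so in \(\Sh(\C)\) \cite[\S2.1]{Stefanich}.

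In an \(\infty\)-topos, \(n\)-connective maps are stable under composition and base change, and they can be detected after base change along an effective epimorphism. Factoring maps through their graphs, we get two more properties.
\begin{itemize}
\item[(a)] If \(g\) and \(gf\) are \(n\)-connective, then \(f\) is \((n-1)\)-connective.
\item[(b)] A map of cospans with \(n\)-connective components induces an \((n-1)\)-connective map of pullbacks.
\end{itemize}
Finally, hypercompletion is left exact, and limits of truncated objects are hypercomplete \cite[\S6.5.2]{HTT}.
\end{sub}

\begin{definition}
An exact \(\infty\)-category satisfies \emph{countable choice} if countable products of effective epimorphisms are effective epimorphisms. It satisfies \emph{Whitehead's principle} if its \(\infty\)-connective maps are invertible.
\end{definition}

\section{Concordances and paths}

\begin{sub}\label{sub:interval}
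This section is about sheaves of spaces. We define \(I\) as the pushout in \(\HH\) of
\[
*\amalg*\longleftarrow(-\infty,0)\amalg(1,\infty)\longrightarrow\R\, .
\]
It is a sheaf of sets, as the right hand map is a monomorphism, and it has two end points. For a sheaf \(F\), the sheaf \(F^I\) of concordances is given by
\begin{equation}\label{eq:paths}
F^I(V)=F(V)\times_{F(V\times(-\infty,0))}F(V\times\R)\times_{F(V\times(1,\infty))}F(V)\, .
\end{equation}
We fix a smooth function \(\varphi\colon\R\to[0,1]\) equal to \(0\) on \((-\infty,0]\) and to \(1\) on \([1,\infty)\). A smooth map \(r\colon\R\to\R\) which preserves each of the two open rays induces an endomorphism of \(I\). The formula
\[
(t,\tau)\mapsto(1-\varphi(\tau))\,t+\varphi(\tau)\,r(t)
\]
shows that this endomorphism is homotopic to the identity relative to the end points. This applies to \(\psi=3\varphi-1\), which moreover factors through a map \(\psi\colon I\to\R\). Hence \(I\to*\) is a homotopy equivalence, and so is the inclusion of constant concordances \(F\to F^I\).
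\end{sub}

\begin{lemma}\label{lem:local}
Let \(p\colon E\to Z\) be a map of \(\HH\). Assume that, for any map \(\R^n\to Z\), the inclusion into \(\R^n\times_ZE\) of the fiber at \(0\) is inverted by \(\sh\). Then \(\sh\) preserves all the pullbacks of \(p\).
\end{lemma}

\begin{proof}
Let \(\mathcal J\) be the \(\infty\)-category of Euclidean spaces over \(Z\), and write \(E_V=V\times_ZE\). As \(Z\) is the colimit of the \(V\), the sheaf \(E\) is the colimit of the \(E_V\). Therefore \(\sh(Z)\) is the homotopy type of \(\mathcal J\), and \(\sh(E)\) is the colimit of the functor \(V\mapsto\sh(E_V)\). By translation, the hypothesis holds at each point of each \(V\), so that this functor inverts all the maps of \(\mathcal J\). It thus defines a local system on \(\sh(Z)\), with total space \(\sh(E)\). In other words, the fiber of \(\sh(p)\) at the point defined by \(V\) is \(\sh(E_V)\).

The same is true for the pullback of \(p\) along any map \(Z'\to Z\). The resulting square of shapes induces equivalences on all fibers, hence is a pullback.
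\end{proof}

\begin{theorem}\label{thm:paths}
For any maps \(F_0\to F\leftarrow F_1\) of \(\HH\), there is a natural equivalence
\[
\sh(F_0\times_FF^I\times_FF_1)\simeq\sh(F_0)\times_{\sh(F)}\sh(F_1)\, .
\]
\end{theorem}

\begin{proof}
The shape of the end point map \(F^I\to F\times F\) is the diagonal of \(\sh(F)\), by \ref{sub:interval}. It is thus enough to check that this map satisfies the hypothesis of Lemma \ref{lem:local}. Let \(E\) be its pullback along \((x,y)\colon\R^n\to F\times F\), and let \(i\colon E_0\to E\) be the fiber at \(0\).

For a smooth map \(v\colon T\to\R^n\), let \(J_v\) be the sheaf of sets obtained by gluing the two ends of \(T\times I\) to the two summands of \(\R^n\amalg\R^n\) along \(v\). A point of \(E(T)\) over \(v\) is a map \(\gamma\colon J_v\to F\) which extends \((x,y)\). Given a smooth function \(\tau\colon T\to\R\), we define a map \(h\colon J_{\tau v}\to J_v\). It is the identity on \(\R^n\amalg\R^n\), and on \(T\times I\), with the coordinate in \(T\) omitted, it is given by
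\[
h(t)=\begin{cases}
\bigl(\tau+(1-\tau)\varphi(5t)\bigr)\,v\ \text{ in the first copy of }\R^n&\text{if }t<2/5,\\
5t-2\ \text{ in }I&\text{if }1/5<t<4/5,\\
\bigl(1+(\tau-1)\varphi(5t-4)\bigr)\,v\ \text{ in the second copy of }\R^n&\text{if }t>3/5.
\end{cases}
\]
These formulas agree on the overlaps and take the required values on the two rays. They define maps of sheaves of sets, naturally in \(T\), so that no further coherence has to be provided. We obtain a homotopy
\[
H\colon E\times\R\to E\, ,\qquad(v,\gamma,\tau)\mapsto(\tau v,\gamma h)\, .
\]
Its end \(H_0\) is of the form \(i\rho\), with \(\rho\colon E\to E_0\). If \(\tau=1\) or \(v=0\), the map \(h\) is induced by the endomorphism \(t\mapsto5t-2\) of \(I\). By \ref{sub:interval}, both \(H_1\) and \(\rho i\) are therefore homotopic to the identity. Hence \(\sh(i)\) is invertible.
\end{proof}

\begin{corollary}\label{cor:MV}
Let \(F\) be a sheaf of spaces over \(M\), and let \(M=U_0\cup U_1\) be an open cover, with \(W=U_0\cap U_1\). Then the map
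\[
\B F(M)\to\B F(U_0)\times_{\B F(W)}\B F(U_1)
\]
is an equivalence.
\end{corollary}

\begin{proof}
We see \(F\) as an object of \(\HH_{/M}\). For \(K\) in \(\HH_{/M}\), let \(F^K\) be the sheaf \(T\mapsto\Map_{/M}(K\times T,F)\), so that \(\B F(V)=\sh(F^V)\). For the double mapping cylinder \(K=U_0\amalg_W(W\times I)\amalg_WU_1\), we have
\[
F^K=F^{U_0}\times_{F^W}(F^W)^I\times_{F^W}F^{U_1}\, .
\]
By Theorem \ref{thm:paths}, the map of the statement is the shape of \(F^M\to F^K\). It remains to see that the projection \(\pi\colon K\to M\) is a homotopy equivalence over \(M\), which is Segal's argument with partitions of unity \cite[\S4]{Segal}. Consider the open subset
\[
K'=(U_0\times(-\infty,0))\cup(W\times\R)\cup(U_1\times(1,\infty))
\]
of \(M\times\R\), and the map \(q\colon K'\to K\) that collapses the rays. The function \(\psi\) induces a map \(K\to K'\), whose composite with \(q\) is homotopic to the identity of \(K\) over \(M\). A smooth function equal to \(-1\) outside \(U_1\) and to \(2\) outside \(U_0\) defines a section \(s\) of \(K'\to M\). Since the fibers of \(K'\) are intervals, the identity of \(K'\) is homotopic over \(M\) to the retraction onto this section. It follows that \(qs\) is a section of \(\pi\) such that \(qs\pi\) is connected to the identity by homotopies over \(M\).
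\end{proof}

\section{Shapes in an exact \texorpdfstring{\(\infty\)}{infinity}-category}

\begin{sub}\label{sub:derived}
In this section, we assume that \(\C\) is exact and satisfies countable choice and Whitehead's principle. For a sheaf \(F\) with coefficients in \(\C\), let \(A(F)\) be the object of \(\Sh(\C)\) associated to the presheaf \(\psh(F)\). We will compare it with \(\sh(F)\).

Put \(U=F(*)\). The map \(U\to A(F)\) is an effective epimorphism. Formula \eqref{eq:paths} defines a sheaf \(F^I\) with coefficients in \(\C\), and we set
\[
F'=\cst U\times_FF^I\times_F\cst U\, .
\]
The functor \(F\mapsto F'\) preserves products. We apply Theorem \ref{thm:paths} to the sheaves of spaces \(\Map(T,F(-))\), and then sheafify in \(T\). This gives a natural equivalence
\begin{equation}\label{eq:kernel}
A(F')\simeq U\times_{A(F)}U\, .
\end{equation}
\end{sub}

\begin{lemma}\label{lem:truncation}
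Let \(Y\) be an object of \(\C\), and let \(n\geq-2\). For any sheaf \(F\) and any map \(A(F)\to Y\), the \(n\)-truncation of \(A(F)\) in \(\Sh(\C)_{/Y}\) belongs to \(\C\).
\end{lemma}

\begin{proof}
We proceed by induction on \(n\), for all \(F\) and \(Y\) at once. For \(n=-2\), the truncation is \(Y\). Let \(n\geq-1\), and let \(A(F)\to Z\to Y\) be the factorization into an \((n+1)\)-connective map and an \(n\)-truncated map. In the sequence
\[
U\times_{A(F)}U\to U\times_ZU\to U\times_YU\, ,
\]
the two maps are base changes of the diagonals of these. The first is thus \(n\)-connective and the second is \((n-1)\)-truncated. By \eqref{eq:kernel} and the inductive hypothesis, \(U\times_ZU\) belongs to \(\C\). The \v Cech nerve of the effective epimorphism \(U\to Z\) is then a groupoid object of \(\C\). By exactness, it is also the \v Cech nerve of an effective epimorphism \(U\to Z'\) of \(\C\). Both \(Z\) and \(Z'\) are its realization in \(\Sh(\C)\), whence \(Z\simeq Z'\).
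\end{proof}

\begin{lemma}\label{lem:tower}
If \(\cdots\to X_1\to X_0\) is a tower of \(n\)-connective maps of \(\C\), then the projection \(\lim X_m\to X_0\) is \((n-1)\)-connective.
\end{lemma}

\begin{proof}
Diagonals commute with products. Countable choice thus implies, by induction on \(n\), that countable products of \(n\)-connective maps are \(n\)-connective. The limit of the tower is the pullback of a cospan
\[
\prod X_m\to\prod X_m\times\prod X_m\leftarrow\prod X_m\, .
\]
We compare with the constant tower \(X_0\), and conclude with \ref{sub:exact}(b).
\end{proof}

\begin{proposition}\label{prop:hyper}
For any sheaf \(F\), the map \(A(F)\to\sh(F)\) exhibits \(\sh(F)\) as the hypercompletion of \(A(F)\).
\end{proposition}

\begin{proof}
The truncations \(\tau_{\leq n}A(F)\) belong to \(\C\) by Lemma \ref{lem:truncation}. Their limit \(X\) thus belongs to \(\C\), and it is hypercomplete. The map \(X\to\tau_{\leq n}A(F)\) is \(n\)-connective by Lemma \ref{lem:tower}. By \ref{sub:exact}(a), the map \(A(F)\to X\) is \((n-1)\)-connective for all \(n\). Hence \(X\) is the hypercompletion of \(A(F)\).

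In the case where \(F=\cst Y\), we have \(A(F)=Y\), and Whitehead's principle shows that \(Y\to X\) is invertible. All the objects of \(\C\) are therefore hypercomplete. Returning to an arbitrary \(F\), we get
\[
\Map(X,Y)\simeq\Map(A(F),Y)\simeq\Map(\psh(F),Y)
\]
for all \(Y\) in \(\C\), which means that \(X=\sh(F)\).
\end{proof}

\begin{proposition}\label{prop:products}
The functor \(\sh\) preserves countable products of sheaves.
\end{proposition}

\begin{proof}
Let \(F=\prod F_i\). We write \(U_i=F_i(*)\) and \(X_i=\sh(F_i)\), and denote their products by \(U\) and \(X\). By Proposition \ref{prop:hyper}, it suffices to prove that the comparison map \(c\colon A(F)\to X\) is \(n\)-connective for all \(n\). We do so by induction on \(n\), for all families at once, the case \(n=-1\) being empty.

Each map \(U_i\to A(F_i)\to X_i\) is an effective epimorphism. By countable choice, so is \(U\to X\), and hence so is \(c\). The base change of the diagonal of \(c\) along the effective epimorphism \(U\times_XU\to A(F)\times_XA(F)\) is the map
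\[
U\times_{A(F)}U\to\prod U_i\times_{X_i}U_i\, .
\]
Its source is \(A(\prod F_i')\) by \eqref{eq:kernel}. The factor \(U_i\times_{X_i}U_i\) is the hypercompletion of \(U_i\times_{A(F_i)}U_i\simeq A(F_i')\), that is, \(\sh(F_i')\). By the naturality of \eqref{eq:kernel}, this map is thus the comparison map of the family \((F_i')\). It is \((n-1)\)-connective by induction, so that \(c\) is \(n\)-connective.
\end{proof}

\begin{corollary}\label{cor:sufficient}
The \(\infty\)-category \(\C\) satisfies the Oka principle.
\end{corollary}

\begin{proof}
Let \(F\) be a sheaf over \(M\). Since we may replace \(M\) by any manifold over it, we only have to check the two conditions of Lemma \ref{lem:criterion} for covers of \(M\) itself. We have \(\B F(V)=\sh(F(V\times-))\), and the condition on disjoint unions is Proposition \ref{prop:products}. For a cover by two open subsets, the functor \(V\mapsto\psh(F(V\times-))\) produces a pullback square of presheaves on \(\C\), by Corollary \ref{cor:MV}. This square remains a pullback after sheafification and hypercompletion, and we conclude with Proposition \ref{prop:hyper}.
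\end{proof}

\section{Exactness and countable choice}

\begin{sub}\label{sub:test}
We now drop the assumptions of the previous section, in order to deduce them from the Oka principle. Let \(V^\delta\) be the set of points of a manifold \(V\). Given a groupoid object \(K\) of \(\C\), we write \([K]\) for its realization in presheaves on \(\C\). The map \(K_0\to[K]\) is objectwise surjective on connected components, its \v Cech nerve is \(K\), and \(L[K]=|K|\). We define
\[
F_K(V)=[K]^{\sh(V)}\times_{[K]^{V^\delta}}K_0^{V^\delta}\, .
\]
This is a sheaf in \(V\), because both \(\sh(V)\) and \(V^\delta\) send covering sieves to colimits. Effective epimorphisms of spaces are equivalent to groupoid objects. Therefore \(F_K(V)(T)\) is also the space of simplicial maps from the \v Cech nerve of \(V^\delta\to\sh(V)\) to \(\Map(T,K)\). This exhibits \(F_K(V)\) as a weighted limit of \(K\). In particular, \(F_K\) has its coefficients in \(\C\), and the functor \(K\mapsto F_K\) preserves limits. If \(K\) is constant with value \(X\), then \(F_K=\cst X\).
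\end{sub}

\begin{lemma}\label{lem:contractible}
Let \(\Sigma\) be a functor from manifolds to sets, equipped with a natural map \(p\colon\Sigma(V)\to V^\delta\). For any non-empty space \(Y\), the presheaf \(V\mapsto Y^{\Sigma(V)}\) has contractible shape.
\end{lemma}

\begin{proof}
We represent \(Y\) by a Kan complex and choose a vertex \(y\). To a family \(g\in Y^{\Sigma(V)}\) and a smooth function \(\tau\colon V\to\R\), we associate the family whose value at \(\sigma\) is \(g(\sigma)\) if \(\tau(p(\sigma))\leq1/2\), and \(y\) otherwise. This is natural in \(V\), and defines a homotopy from the identity to a constant map.
\end{proof}

\begin{lemma}\label{lem:shapegroupoid}
There is a natural equivalence \(\sh(F_K)\simeq|K|\).
\end{lemma}

\begin{proof}
The first projection defines an augmentation \(F_K(\A^\bullet)\to[K]\). After evaluation at an object \(T\) of \(\C\), its fibers are of the form \(Y^{(\A^\bullet)^\delta}\), where \(Y\) is a fiber of \(K_0(T)\to[K](T)\). Colimits of spaces are stable under base change, so that Lemma \ref{lem:contractible} gives \(\psh(F_K)\simeq[K]\). It remains to take reflections.
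\end{proof}

\begin{sub}\label{sub:cospan}
To maps of sheaves \(F_0\to F\leftarrow F_1\), we associate the sheaf \(G\) over \(\R\) defined by
\[
G(V)=F_0(V_-)\times_{F(V_-)}F(V)\times_{F(V_+)}F_1(V_+)\, ,
\]
where \(V_-\) and \(V_+\) are the inverse images of \((-\infty,0)\) and \((1,\infty)\) in \(V\). The Oka principle implies that the map
\begin{equation}\label{eq:cospan}
\B G(\R)\to\B G((-\infty,1))\times_{\B G((0,1))}\B G((0,\infty))
\end{equation}
is invertible.
\end{sub}

\begin{lemma}\label{lem:limits}
If \(\C\) satisfies the Oka principle, then \(\sh\) preserves countable products, as well as pullbacks of the form \(F_0\times_{\cst X}F_1\).
\end{lemma}

\begin{proof}
A sequence of sheaves is the same thing as a sheaf over the discrete manifold \(\N\), and the first assertion is descent for the cover of \(\N\) by its points. For the second, we take \(F=\cst X\) in \ref{sub:cospan}. We then have
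\[
G(\R\times\A^\bullet)=F_0((-\infty,0)\times\A^\bullet)\times_XF_1((1,\infty)\times\A^\bullet)\, ,
\]
and the values of \(G(-\times\A^\bullet)\) on the three smaller intervals are the three terms of this fiber product. The rays being diffeomorphic to \(\R\), the last assertion of \ref{sub:yoneda} identifies \eqref{eq:cospan} with the map \(\sh(F_0\times_{\cst X}F_1)\to\sh(F_0)\times_X\sh(F_1)\).
\end{proof}

\begin{proposition}\label{prop:exact}
If \(\C\) satisfies the Oka principle, then it is exact and satisfies countable choice.
\end{proposition}

\begin{proof}
Let \(K\) be the \v Cech nerve of a map with target \(Y\), and let \(Y'\to Y\) be any map. As \(F_{K\times_YY'}=F_K\times_{\cst Y}\cst{Y'}\), Lemmas \ref{lem:shapegroupoid} and \ref{lem:limits} give \(|K\times_YY'|\simeq|K|\times_YY'\). In the same way, realizations of \v Cech nerves commute with countable products, so that countable products of effective epimorphisms are effective epimorphisms.

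Now let \(K\) be any groupoid object, and let \(G\) be the sheaf over \(\R\) associated to \(\cst{K_0}\to F_K\leftarrow\cst{K_0}\). There is a natural map from \(G(V)\) to the presheaf
\[
\overline G(V)=K_0^{\sh(V_-)}\times_{[K]^{\sh(V_-)}}[K]^{\sh(V)}\times_{[K]^{\sh(V_+)}}K_0^{\sh(V_+)}\, .
\]
It forgets the lifts to \(K_0\) at the points of \(V\) that lie over \([0,1]\). Let \(J\) be one of the four intervals appearing in \eqref{eq:cospan}. The simplicial presheaf \(\overline G(J\times\A^\bullet)\) is constant. After evaluation at an object of \(\C\), the fibers of \(G(J\times\A^\bullet)\) over it are of the form \(Y^{\Sigma(\A^\bullet)}\), where \(Y\) is non-empty and \(\Sigma(V)=(J\cap[0,1])\times V^\delta\). By Lemma \ref{lem:contractible}, we have \(\B G(J)=L\overline G(J)\). The four presheaves \(\overline G(J)\) form the pullback square \(K_1=K_0\times_{[K]}K_0\). Hence \eqref{eq:cospan} is the canonical map \(K_1\to K_0\times_{|K|}K_0\). It is invertible, and \(K\) is thus the \v Cech nerve of \(K_0\to|K|\).
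\end{proof}

\section{Whitehead's principle}

\begin{sub}
The sheaves \(F_K\) were built from the points of a manifold. We now need skeleta of higher dimension. Let \(\|S(V)\|\) be the realization of the semi-simplicial set of continuous singular simplices of \(V\). It is a CW complex with one cell for each singular simplex, and it comes with a natural weak equivalence to \(V\). The barycentric subdivision of \(\Delta^m\), with vertices ordered by inclusion of faces, defines a map \(\Delta^m\to\|S(\Delta^m)\|\). These maps are compatible with faces, hence define a natural cellular endomorphism \(\mathrm{sd}\) of \(\|S(V)\|\) over \(V\).

For \(k\geq0\), we let \(N_k(V)\) be the mapping telescope of \(\mathrm{sd}\) acting on the \(k\)-skeleton of \(\|S(V)\|\). This is a CW complex of dimension at most \(k+1\), with a natural map to \(\sh(V)\). The space \(N_k(\A^n)\) is \((k-1)\)-connected, since the \(k\)-skeleton of a contractible complex is.
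\end{sub}

\begin{lemma}\label{lem:cosheaf}
The functor \(N_k\) sends covering sieves to colimits of spaces.
\end{lemma}

\begin{proof}
Let \(\mathcal U\) be the poset of those open subsets of \(V\) that lie in some member of a given open cover. We call a singular simplex small if it factors through an element of \(\mathcal U\). The elements of \(\mathcal U\) through which a given small simplex factors form a cofiltered poset. Therefore the homotopy colimit over \(\mathcal U\) of the \(k\)-skeleta of the \(\|S(U)\|\) is the subcomplex of \(\|S(V)\|\) formed by the small simplices of dimension \(\leq k\). This subcomplex is stable under \(\mathrm{sd}\). By Lebesgue's lemma, any finite subcomplex of the \(k\)-skeleton is sent into it by a power of \(\mathrm{sd}\). The two telescopes are thus weakly equivalent.
\end{proof}

\begin{sub}
For a pointed space \(Y\), we denote by \(Y\langle k\rangle\) its \(k\)-connected cover, and we put
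\[
R_k(Y)=\bigl|\,\mathrm{fib}\bigl(Y\to Y^{N_k(\A^\bullet)}\bigr)\bigr|\, .
\]
This is the shape of the sheaf \(V\mapsto\mathrm{fib}(Y^{\sh(V)}\to Y^{N_k(V)})\). It has a natural map to \(Y\).
\end{sub}

\begin{lemma}\label{lem:interleave}
The canonical map \(Y\langle k+1\rangle\to Y\langle k\rangle\) has a natural factorization over \(Y\) of the form
\[
Y\langle k+1\rangle\to R_k(Y)\to Y\langle k\rangle\, .
\]
\end{lemma}

\begin{proof}
The fiber of \(Y\to Y^{N_k(\A^n)}\) is the space of pointed maps to \(Y\) from the unreduced suspension of \(N_k(\A^n)\), which is \(k\)-connected. Hence \(R_k(Y\langle k\rangle)\to R_k(Y)\) is an equivalence, and this provides the second map. To get the first one, it suffices to prove that \(R_k(Y)\to Y\) is an equivalence whenever \(Y\) is \((k+1)\)-connected.

We use that realization preserves pullbacks of simplicial spaces whose base is connected in each degree \cite[Theorem B.4]{BF}. The spaces \(Y^{N_k(\A^n)}\) are connected for dimension reasons, so that we are reduced to proving that their realization is contractible. Let \(N^{i}(V)\) be the \(i\)-skeleton of \(N_k(V)\), and let \(\Sigma_i(V)\) be its set of \(i\)-cells. Each cell comes from a singular simplex, whose first vertex defines a natural map \(\Sigma_i(V)\to V^\delta\). The attaching maps are natural in \(V\), and give
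\[
Y^{N^i(V)}\simeq Y^{N^{i-1}(V)}\times_{(Y^{S^{i-1}})^{\Sigma_i(V)}}Y^{\Sigma_i(V)}\, .
\]
For \(0\leq i\leq k+1\), the base of this pullback is connected. Lemma \ref{lem:contractible} and induction on \(i\) now show that \(|Y^{N^i(\A^\bullet)}|\) is contractible.
\end{proof}

\begin{proposition}\label{prop:whitehead}
Assume that \(\C\) is exact, and that \(\sh\) preserves countable powers and pullbacks of the form \(F_0\times_{\cst X}F_1\). Then \(\C\) satisfies Whitehead's principle.
\end{proposition}

\begin{proof}
Let \(f\colon X\to Y\) be \(\infty\)-connective, and put \(\D=\C_{/X}\). The diagonal of \(f\) makes \(X\times_YX\) a pointed object of \(\D\). Its loop object \(G\) is an \(\infty\)-connective group object of \(\D\). It suffices to prove that \(G\) is final. Indeed, the diagonal of \(f\) will then be a monomorphism and an effective epimorphism, hence invertible, and the same argument will apply to \(f\).

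\emph{Step 1.} By Lemma \ref{lem:cosheaf}, the formula
\[
F_k(V)=G^{\sh(V)}\times_{G^{N_k(V)}}X^{N_k(V)}\, ,
\]
computed in \(\C\) using the unit \(X\to G\), defines a sheaf with a map to \(\cst X\). We consider \(S_k=F_k(\A^\bullet)\) as a pointed simplicial object of \(\D\). As such, it is the fiber of \(G\to G^{N_k(\A^\bullet)}\), now computed in \(\D\). We claim that the map
\begin{equation}\label{eq:product}
\Bigl|\prod_kS_k\Bigr|\to\prod_k|S_k|
\end{equation}
is invertible in \(\D\). Let \(F\) be the product of the \(F_k\) over \(\cst X\), so that \(S=F(\A^\bullet)\) is the product of the \(S_k\) in \(\D\). The countable power \(S^\N\) in \(\D\) is obtained by evaluating the sheaf \(F^\N\times_{\cst{X^\N}}\cst X\) on \(\A^\bullet\). By our assumptions, the map \(|S^\N|\to|S|^\N\) is thus invertible in \(\D\). Since the \(S_k\) are pointed, each of them is a retract of \(S\), and \eqref{eq:product} is a retract of this map. This proves the claim.

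\emph{Step 2.} From now on, we work with presheaves on \(\D\), to which we apply the functors \(\langle k\rangle\) and \(R_k\) objectwise. The realization of \(S_k\) in presheaves is \(R_k(G)\). The \(\infty\)-category of spaces satisfies the assumptions of Proposition \ref{prop:products}, so that the realization of \(\prod S_k\) in presheaves is \(P=\prod R_k(G)\). By \eqref{eq:product}, we obtain
\[
LP=\prod_k|S_k|\, .
\]
Sheafification is left exact and commutes with truncation. As \(G\) is \(\infty\)-connective in \(\Sh(\D)\), the sheaf associated to \(G\langle k\rangle\) is \(G\), whence \(L(G\langle k\rangle)=G\). Taking reflections in Lemma \ref{lem:interleave}, we get maps
\[
G\xrightarrow{\ \sigma_k\ }|S_k|\xrightarrow{\ \varepsilon_k\ }G\qquad\text{with}\qquad\varepsilon_k\sigma_k\simeq\mathrm{id}_G\, .
\]
Let \(\sigma\colon G\to LP\) have components \(\sigma_k\). Let \(\theta\colon P\to P\) be the map whose \(k\)-th component is
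\[
P\to R_{k+1}(G)\to G\langle k+1\rangle\to R_k(G)\, .
\]
The \(k\)-th component of \(L\theta\circ\sigma\) is \(\sigma_k\varepsilon_{k+1}\sigma_{k+1}\simeq\sigma_k\). Therefore \(L\theta\circ\sigma\simeq\sigma\).

\emph{Step 3.} Let \(G^{(\infty)}\) be the colimit in presheaves of the finite powers \(G^n\), along the maps that add the unit as a last coordinate. We have \(G^{(\infty)}=G\times G^{(\infty)}\), by splitting off the first coordinate. Let \(m\) be the multiplication of \(G\). We define \(\mu_n\colon G^n\to G\) by taking \(\mu_0\) to be the unit and \(\mu_{n+1}=m\circ(\mathrm{id}\times\mu_n)\). We choose a homotopy between \(\mu_0\) and the restriction of \(\mu_1\); the same recursion then yields homotopies between \(\mu_n\) and the restriction of \(\mu_{n+1}\) for all \(n\). The resulting map \(\mu\colon G^{(\infty)}\to G\) satisfies \(\mu\simeq m\circ(\mathrm{id}\times\mu)\).

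Since \(G\langle k\rangle\) is objectwise \(k\)-connected, the product of the \(G\langle k\rangle\) is the colimit of its finite subproducts. We may thus form the composite
\[
u\colon P\to\prod_kG\langle k\rangle\simeq\colim_n\prod_{k<n}G\langle k\rangle\to G^{(\infty)}\xrightarrow{\ \mu\ }G\, .
\]
By Lemma \ref{lem:interleave}, the map \(P\to G^{(\infty)}\) turns \(\theta\) into the map that deletes the first coordinate. Hence \(u\) is the product of the map \(P\to R_0(G)\to G\) with \(u\theta\). For \(s=Lu\circ\sigma\), Step 2 now gives the identity
\[
s=(\varepsilon_0\sigma_0)\cdot(Lu\circ L\theta\circ\sigma)=\mathrm{id}_G\cdot s
\]
in the group \(\pi_0\Map_\D(G,G)\), whose law is induced by \(m\). It follows that \(\mathrm{id}_G\) is the unit of this group. Thus \(G\) is a retract of the final object, and is final.
\end{proof}

\section{The Oka principle as an exactness property}

\begin{theorem}\label{thm:main}
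Let \(\C\) be a locally small \(\infty\)-category with small limits and geometric realizations. The following conditions are equivalent:
\begin{itemize}
\item \(\C\) satisfies the Oka principle;
\item \(\C\) is exact and satisfies countable choice and Whitehead's principle.
\end{itemize}
If they hold, then \(\B F(V)\simeq\sh(F)^{\sh(V)}\), naturally in the sheaf \(F\) and the manifold \(V\).
\end{theorem}

\begin{proof}
The first condition implies the second by Proposition \ref{prop:exact}, Lemma \ref{lem:limits} and Proposition \ref{prop:whitehead}. The converse is Corollary \ref{cor:sufficient}. If \(\B F\) is a sheaf, we have a map \(\cst{\sh(F)}\to\B F\). It is invertible on Euclidean spaces by \ref{sub:yoneda}, hence on all manifolds.
\end{proof}

\begin{theorem}\label{thm:absolute}
Assume either that \(\C\) is an \(\infty\)-topos, or that \(\C\) is pointed and exact and that its geometric realizations are stable under base change. Then the conditions of Theorem \ref{thm:main} are also equivalent to each of the following ones:
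\begin{itemize}
\item \(\C\) satisfies the absolute Oka principle;
\item for any sheaf \(F\), the map \(\B F(\N)\to\B F(*)^\N\) is invertible.
\end{itemize}
\end{theorem}

\begin{proof}
We only have to deduce countable choice and Whitehead's principle from the last condition, which says that \(\sh\) preserves countable powers. In both cases, \(\C\) is exact and realizations are stable under base change. As \(\Delta^{op}\) is sifted, the functor \(\sh\) preserves pullbacks of the form \(F_0\times_{\cst X}F_1\), and Proposition \ref{prop:whitehead} gives Whitehead's principle.

Let \((f_i)\) be a sequence of effective epimorphisms. If \(\C\) is pointed, each term of a sequence of sheaves is a retract of their product. Therefore \(\sh\) preserves all countable products, and Lemma \ref{lem:shapegroupoid}, applied to the \v Cech nerves of the \(f_i\), shows that \(\prod f_i\) is an effective epimorphism. If \(\C\) is an \(\infty\)-topos, the same lemma shows that \((\coprod f_i)^\N\) is an effective epimorphism, and \(\prod f_i\) is a base change of it.
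\end{proof}

\begin{corollary}\label{cor:topos}
An \(\infty\)-topos satisfies the Oka principle, in either form, if and only if it is hypercomplete and satisfies countable choice.
\end{corollary}

\begin{corollary}\label{cor:stable}
If \(\C\) is stable and not zero, there is a sheaf \(F\) with coefficients in \(\C\) such that the map \(\B F(\N)\to\B F(*)^\N\) is not invertible.
\end{corollary}

\begin{proof}
A stable \(\infty\)-category is exact, as is any prestable \(\infty\)-category with finite limits \cite{Stefanich}, and its realizations commute with finite limits. Theorem \ref{thm:absolute} thus applies. All monomorphisms of \(\C\) are invertible, so that all maps are effective epimorphisms, hence \(\infty\)-connective. Whitehead's principle therefore holds only if \(\C\) is zero.
\end{proof}

\begin{example}
The light condensed anima of Clausen and Scholze are the hypercomplete sheaves on metrizable profinite sets, covers being finite jointly surjective families. A map between them is an effective epimorphism when each section of its target lifts after restriction along a surjection. A countable fiber product of surjections of metrizable profinite sets is again such a surjection. Hence countable choice holds, and so does the Oka principle.

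On the other hand, in the hypercomplete \(\infty\)-topos of sheaves on the topological space \(\R\), let \(U_n\) be the coproduct of the open intervals of length \(1/n\). Each \(U_n\) covers the final object, whereas \(\prod U_n\) is initial. The Oka principle thus fails there. Together with spectra, and with the category of sets, in which the groupoid defined by a non-trivial group is not effective, this shows that none of the three conditions of Theorem \ref{thm:main} can be omitted.
\end{example}

\begin{example}\label{ex:cat}
The absolute Oka principle fails for the \(\infty\)-category of small \(\infty\)-categories. Let \(K\) be the \v Cech nerve, in simplicial sets, of the cover of \(\partial\Delta^3\) by its four faces. Each \(K_n\) is a disjoint union of simplices, so that \(K\) is an equivalence relation in posets, and thus a groupoid object in \(\infty\)-categories. Its realization \(X\) is the \(\infty\)-category presented by \(\partial\Delta^3\), in which the space of maps from \(0\) to \(3\) is a circle. In particular, the map from \(X\) to its free loop object \(X^{S^1}\) is not invertible.

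The presheaf \([K]\), however, takes its values in sets, so that \([K]^{S^1}=[K]\). The proof of Lemma \ref{lem:shapegroupoid}, with \(S^1\times\A^\bullet\) in place of \(\A^\bullet\), then shows that \(X=\B F_K(*)\to\B F_K(S^1)\) is invertible. Descent for the cover of the circle by two arcs would identify this map with \(X\to X^{S^1}\). Hence \(\B F_K\) is not a sheaf.
\end{example}

\begin{remark}\label{rem:weaker}
The absolute Oka principle does not imply exactness, which is why arbitrary base manifolds appear in Theorem \ref{thm:main}. Let \(\C\) be the category of pairs \(S'\subset S\) of semilattices. It is not exact: if \(S\) has two elements, the inclusion of the diagonal into \(S\times S\) is an equivalence relation on the pair \(S\subset S\) which is not effective.

Now a simplicial semilattice has contractible components. Indeed, on a homotopy group, its commutative law induces a homomorphism of the form \((a,b)\mapsto e(a)e(b)\). Associativity gives \(ee=e\), and idempotency gives \(a=e(a)^2\). Thus \(e(a)=e(a)^2\), and \(a=1\). By the Oka principle for spaces, the set of concordance classes of sections over \(V\) of a sheaf of semilattices \(E\) is therefore \((\pi_0\sh(E))^{\pi_0(V)}\). The realization in \(\C\) of a simplicial pair \(S'_\bullet\subset S_\bullet\) is the inclusion into \(\pi_0(S_\bullet)\) of the image of \(\pi_0(S'_\bullet)\). As images commute with products, we get \(\B F(V)=\B F(*)^{\pi_0(V)}\) for any sheaf \(F\) with coefficients in \(\C\), and this is a sheaf.
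\end{remark}

\end{document}
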